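\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\bu}{\bullet}
\newcommand{\ul}{\underline}
\newcommand{\wo}{\setminus}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
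\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Hodge classes of the nearby fibre on a single dual complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sustretov defined sheaves $\Lambda^p$ on the dual intersection complex $\Delta_X$ of an snc degeneration and mapped $H^q(\Delta_X,\Lambda^p)$ to $\gr^W_{2p}H^{p+q}(X_\infty)$. We construct such a map that respects cup products and monodromy, with no regularity assumption. We then ask for models on which it is an isomorphism onto the Hodge classes. They exist for every projective degeneration in a range of bidegrees, and for surfaces in all bidegrees. For threefolds, models with this property in all bidegrees are cofinal if and only if the components of the central fibre have torsion Griffiths groups. In particular, a maximally unipotent algebraic family of Calabi--Yau threefolds has a model whose dual complex computes the whole even weight part of $\gr^WH^\bu(X_\infty)$, with its product and monodromy. We also show that a combinatorial Lefschetz class does not imply injectivity.
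\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview of the results}

Let $f:X\to S$ be a proper map from a complex manifold to a disc, with connected fibres of dimension $n$, smooth away from $Y=f^{-1}(0)=\sum_{i\in I}N_iY_i$. Assume that $Y$ has simple normal crossings support. Cohomology has rational coefficients, and $H^\bu(X_\infty)$ denotes the part of the cohomology of the nearby fibre on which the monodromy is unipotent. The logarithm of the monodromy is $N$.

The weight zero part of $H^\bu(X_\infty)$ is the cohomology of the dual intersection complex $\Delta_X$ \cite{ste}. To reach higher weights, Sustretov \cite{sus} introduced a sheaf of graded algebras $\Lambda^\bu$ on $\Delta_X$. His Theorem~A maps $H^q(\Delta_X,\Lambda^p)$ to $\gr^W_{2p}H^{p+q}(X_\infty)$, compatibly with $N$ when $\Lambda^\bu$ satisfies a regularity condition. Compatibility with products is left open there. Following \cite{sus}, call a class in $H^2(Y)$ \emph{combinatorial} if on each $Y_i$ it lies in the span of the classes of strata.

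\medskip
\noindent\textbf{Theorem~A.} Suppose that some class in $H^2(Y)$ is K\"ahler on every $Y_i$. There are natural maps
$$\phi^{p,q}:H^q(\Delta_X,\Lambda^p)\to\gr^W_{2p}H^{p+q}(X_\infty)$$
with the following properties.
\begin{enumerate}
\item They form a homomorphism of bigraded algebras.
\item For every $p$ there is an exact sequence $0\to\Lambda^{p-1}\to A^p\to\Lambda^p\to0$, and $\phi$ carries its coboundary to $N$, up to a sign depending on $p,q$.
\item The map $\phi^{p,0}$ is bijective and $\phi^{p,1}$ is injective. The class defined by $\omega\in H^2(Y)$ lies in the image of $\phi^{1,1}$ if and only if $\omega$ is combinatorial.
\end{enumerate}
\medskip

Theorem~A$'$ of \cite{sus} asserts injectivity, a Lefschetz property for $N$ and a symmetry of dimensions whenever $Y$ has a combinatorial Lefschetz class. This hypothesis is not sufficient. Example~\ref{counter} is a degeneration of surfaces with a combinatorial ample class and $\dim H^2(\Delta_X,\Lambda^2)\geq2$, whereas $\dim H^4(X_\infty)=1$. We replace the hypothesis by a construction, which also determines the image.

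Let $f$ be projective. A \emph{model} is a degeneration $X'$ as above with a projective morphism $X'\to X$ that is an isomorphism away from $Y$. The image of $\phi^{p,q}$ always lies in the space
$$\Hdg^{p,q}\subset\gr^W_{2p}H^{p+q}(X_\infty)$$
of rational classes of type $(p,p)$. Call a model \emph{complete} if $\phi^{p,q}$ is an isomorphism onto $\Hdg^{p,q}$ for all $p,q$. On a complete model the ring $H^\bu(\Delta_{X'},\Lambda^\bu)$ satisfies Poincar\'e duality and the hard Lefschetz theorem, and $N^{p-q}:H^q(\Lambda^p)\to H^p(\Lambda^q)$ is bijective for $p\geq q$. Indeed, on $\gr^WH^\bu(X_\infty)$ these are statements about morphisms of polarizable Hodge structures, so they pass to Hodge classes.

\medskip
\noindent\textbf{Theorem~A$'$.} Every projective degeneration has a model on which
\begin{enumerate}
\item $\phi^{p,q}$ is injective, except possibly when $2\leq p\leq n-1$ and $2\leq q\leq n-1$;
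\item $\phi^{p,q}$ has image $\Hdg^{p,q}$, except possibly when $2\leq p\leq n-1$ and $1\leq q\leq n-2$.
\end{enumerate}
In particular, for $n\leq2$ every model is dominated by a complete one.
\medskip

For $n=3$ the bidegrees $(2,1)$ and $(2,2)$ remain, and our main result settles them. For a smooth projective threefold $V$, let $\Griff(V)$ be the space of homologically trivial $1$-cycles with rational coefficients, modulo algebraic equivalence. Put $\Griff(Y)=\bigoplus_i\Griff(Y_i)$.

\medskip
\noindent\textbf{Theorem~B.} Let $f$ be projective and $n=3$.
\begin{enumerate}
\item Given a finite subset of $\Griff(Y)$, there are a finite-dimensional subspace $G\subset\Griff(Y)$ containing it and a model $X'$ with an exact sequence
$$0\to H^1(\Delta_{X'},\Lambda^2)\xrightarrow{\phi}\Hdg^{2,1}\to G\to H^2(\Delta_{X'},\Lambda^2)\xrightarrow{\phi}\Hdg^{2,2}\to0,$$
such that $\phi^{p,q}$ is an isomorphism onto $\Hdg^{p,q}$ in all other bidegrees.
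\item Every model is dominated by a complete one if and only if $\Griff(Y)=0$.
\end{enumerate}

\medskip
\noindent\textbf{Corollary~C.} Suppose that $f$ is the restriction of a projective family over an algebraic curve, that its smooth fibres are threefolds with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$, and that $N^3\neq0$. Then every model is dominated by a model $X'$ with
$$\bigoplus_{p,q}H^q(\Delta_{X'},\Lambda^p)\ \cong\ \bigoplus_{p,q}\gr^W_{2p}H^{p+q}(X_\infty)$$
as bigraded algebras with monodromy operator.

\subsection{State of the art}

Itenberg, Katzarkov, Mikhalkin and Zharkov \cite{ikmz} compute $\gr^WH^\bu(X_\infty)$ from a tropicalization that is locally matroidal. Aksnes, Amini, Piquerez and Shaw \cite{aaps} allow tropical homology manifolds, provided the open strata have cohomology of maximal weight. In both cases the limit is of Hodge--Tate type. The tropical monodromy is the eigenwave of \cite{mz}, which Mikami \cite{mik26} recently identified with the residue of a tropical Gauss--Manin connection. For toric degenerations there are comparison theorems of Gross--Siebert \cite{gs} and Ruddat \cite{rud}. All these comparisons start from a degeneration of a special form. Theorems~A$'$ and~B start from an arbitrary projective one.

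One can also replace a finite complex by the whole Berkovich space. Mikami \cite{mik20} identifies its tropical cohomology with $\gr^WH^\bu(X_\infty)$ under hypotheses which include that the Chow groups of all strata equal their cohomology. Gubler, Jell and Rabinoff \cite{gjr} treat curves, using harmonic functions as $\Lambda^1$ does. Our statements concern a single finite complex.

Several ingredients come from earlier work. Reading tropical coefficients as top weight cohomology is an idea of \cite{ikmz,aaps}; see also the introduction of \cite{mik24}. Products on complexes computing the limit Hodge structure are studied by Fujisawa \cite{fsw}. The Griffiths group enters through the theorem of Bloch and Ogus \cite{bo}. Section~\ref{s:three} uses Kleiman's method of representing cycles by degeneracy loci \cite{kle}, and the Ferrand--Szpiro construction \cite{szp} in the spirit of Mohan Kumar and Murthy \cite{mkm}.

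\subsection{Motivation and discussion}

Question~B of \cite{sus} asks on which models the class of the polarization comes from $\Delta_X$. Theorem~A(iii) answers it for the map $\phi$. It also gives injectivity of $\phi^{1,1}$ for Kulikov degenerations without the positive superform assumed in \cite[Theorem~B]{sus}. We construct $\phi$ independently of the proofs in \cite{sus}, and do not compare it with the cochain formulas given there.

The difficulty in Theorem~B is to make a process stop. A class in the kernel of $\phi^{2,2}$ comes from a relation among curves. One can try to kill it by blowing up a surface that carries the relation. Resolving the singularities of this surface creates new curves, hence new relations. Proposition~\ref{surface} produces a surface whose singular curves are homologically trivial on the surface itself.

For $n\geq4$ we do not treat the bidegrees excluded in Theorem~A$'$. Surjectivity in bidegree $(p,p)$ for constant families would imply the Hodge conjecture (Remark~\ref{hodge}).

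\subsection{Structure of the paper}

Section~\ref{s:back} collects the Hodge theory that we use. Section~\ref{s:sheaves} identifies $\Lambda^p$ with a top weight quotient. Theorem~A is proved in Section~\ref{s:coh}, Theorem~A$'$ in Section~\ref{s:sat}, and Theorem~B and Corollary~C in Section~\ref{s:three}.

\section{Background}\label{s:back}

\subsection{Dual intersection complexes}

For $J\subset I$ put $Y_J=\bigcap_{j\in J}Y_j$, with $Y_\emptyset=X$. The faces $\sigma$ of $\Delta_X$ correspond to the connected components $Y_\sigma$ of the $Y_J$ with $J\neq\emptyset$, and $\ul\sigma=J$ is the vertex set. The \emph{open stratum} $Y_\sigma^\circ$ is the complement in $Y_\sigma$ of the smaller strata. Its dimension is $n-\dim\sigma$.

A functor $F$ on the poset of faces is a constructible sheaf on $\Delta_X$. Its cohomology is computed by the cellular cochains $\bigoplus_{\dim\sigma=a}F(\sigma)$. It is also computed by the cochains of the barycentric subdivision,
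$$C^a(F)=\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_a}F(\sigma_a).$$
These carry the Alexander--Whitney product and are functorial for order-preserving maps. A model $X'\to X$ gives such a map, since each open stratum of $Y'$ maps into one open stratum of $Y$.

Let $M$ be a bounded below complex of soft sheaves on $Y$. The sheaves $C^\bu(\sigma\mapsto M|_{Y_\sigma})$ resolve $M$, because at a point of $Y_\tau^\circ$ one gets the cochains of the closed simplex $\tau$. So the double complex $C^a(\sigma\mapsto\Gamma(Y_\sigma,M^b))$ gives a spectral sequence
\begin{equation}\label{cover}
E_2^{a,b}=H^a\bigl(\Delta_X,\ \sigma\mapsto H^b(Y_\sigma,M)\bigr)\Longrightarrow H^{a+b}(Y,M).
\end{equation}
We write $L^\bu$ for the decreasing filtration of the abutment. A pairing of complexes induces a pairing of spectral sequences, which on $E_2$ is the cup product with the Koszul sign.

\subsection{Nearby cycles on the strata}

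Let $j:X\wo Y\to X$ be the inclusion, let $\chi=(Rj_*\Q)|_Y$, and let $\psi$ be the unipotent summand of the nearby cycles complex. Thus $H^\bu(Y,\psi)=H^\bu(X_\infty)$. Omitting Tate twists, we have the Wang triangle
$$\chi\xrightarrow{\alpha}\psi\xrightarrow{N}\psi\xrightarrow{\beta}\chi[1].$$
Let $\theta\in H^1(Y,\chi)$ be the class of $d\log f/2\pi i$. The map $\alpha$ is multiplicative, $\alpha(\theta)=0$, and $\beta\alpha$ is multiplication by $\pm\theta$. Put
$$\Rr^b(\sigma)=H^b(Y_\sigma,\psi).$$
From now on the hypothesis of Theorem~A is in force.

\begin{fact}\label{mhs}
The groups $H^b(Y_\sigma,\chi)$ and $\Rr^b(\sigma)$ carry mixed Hodge structures, compatible with $\alpha$, with restriction to smaller strata and with pull-back to models. The spectral sequence $H^a(Y_\sigma,R^pj_*\Q)\Rightarrow H^{a+p}(Y_\sigma,\chi)$ is one of mixed Hodge structures. So is \eqref{cover} for $M=\psi$. Its abutment has the limit mixed Hodge structure, whose weight filtration is the monodromy filtration.
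\end{fact}

These structures come from the mixed Hodge complexes $\Omega_X^\bu(\log Y)\otimes\Oo_{Y_\sigma}$ and the Steenbrink double complexes built from them; see \cite{ste}, \cite[Chapter~11]{ps} and \cite{fsw}. The multiplicities do not affect the construction, since multiplication by $\theta$ is exact on the stalks of $R^\bu j_*\Q$ along $Y$. For the assertion on \eqref{cover} see \cite[8.1.15]{del3}, and for the monodromy filtration see \cite{gna}. Since $N$ is a derivation, $W$ is multiplicative on $H^\bu(X_\infty)$.

\subsection{Hodge classes and Griffiths groups}

For a graded-polarizable mixed Hodge structure $H$, let $h_p(H)$ be the space of rational $(p,p)$-classes in $\gr^W_{2p}H$. This is an exact functor, because polarizable Hodge structures are semisimple. For a smooth variety $U$ put $h^b_p(U)=h_p(H^b(U))$.

\begin{lemma}\label{griff}
Let $D$ be a divisor in a smooth projective threefold $V$, and let $U=V\wo D$. Then $h^3_2(U)$ is the subspace of $H_2(D)$ spanned by the $1$-cycles on $D$ that are homologically trivial on $V$. Moreover $\varinjlim_U h^3_2(U)=\Griff(V)$.
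\end{lemma}

\begin{proof}
Apply $h_2$ to $H^3(V)\to H^3(U)\to H^4(V,U)\to H^4(V)$. The first term gives zero. The lowest weight of $H^4(V,U)=H_2(D)(-3)$ is $4$, and this part is a quotient of $H^2(\tilde D)(-1)$ for a resolution $\tilde D$. By the Lefschetz $(1,1)$-theorem its Hodge classes are spanned by curves. Finally, a $1$-cycle is algebraically trivial exactly when it is homologically trivial on some surface in $V$ \cite[Theorem~7.3]{bo}.
\end{proof}

In particular $\Griff(V)$ is a birational invariant. It vanishes if $\CH_0(V)$ is supported on a surface \cite[Theorem~1]{bs}, hence if $V$ is uniruled. The exceptional components of a model are uniruled, so $\Griff(Y)$ is the same for all models.

\section{Sheaves $\Lambda^p$}\label{s:sheaves}

\subsection{Definition of $\Lambda^p$}

We recall the definition of \cite{sus}, for simplicial $\Delta_X$. The algebra of constant rational forms on a face $\tau=\{\sum N_ix_i=1\}$ is
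$$\lambda^\bu(\tau)=\textstyle\bigwedge^\bu\langle e_i: i\in\ul\tau\rangle\big/\bigl(\sum N_ie_i\bigr),\qquad e_i=dx_i.$$
We set $e_i|_\tau=0$ for $i\notin\ul\tau$, and write $e_J$ for the ordered product of the $e_j$, $j\in J$. Let $\bar\Lambda^p(\sigma)$ consist of the compatible families of forms on the faces $\tau\supset\sigma$. Define $c_\tau:\bar\Lambda^p(\sigma)\to H^2(Y_\tau)\otimes\lambda^{p-1}(\tau)$ by
$$c_\tau(e_J)=\sum_{j\in J}\pm\, c_1(\Oo(Y_j))|_{Y_\tau}\otimes e_{J\wo j}|_\tau,$$
with the Koszul signs. Then $\Lambda^p(\sigma)=\bigcap_{\tau\supset\sigma}\Ker c_\tau$. The generator called $i$ in \cite{sus} is our $N_ie_i$, and the multiplicities enter as in Section~4.2 of that paper.

\subsection{Top weight and sheaves $A^p$}

We have $R^pj_*\Q=\bigoplus_{|J|=p}e_J\Q_{Y_J}(-p)$. So the second page of the first spectral sequence in Fact~\ref{mhs} is the differential algebra
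$$K^{a,p}(\sigma)=\bigoplus_{|J|=p}e_JH^a(Y_\sigma\cap Y_J)(-p),\qquad d(e_Jx)=\sum_{j\in J}\pm\, e_{J\wo j}\gamma_j(x).$$
Here $\gamma_j$ is the Gysin map if $j\notin\ul\sigma$, and multiplication by $c_1(\Oo(Y_j))$ if $j\in\ul\sigma$. The term $K^{a,p}$ is pure of weight $a+2p$. Hence the later differentials vanish and $H(K(\sigma))=\gr^WH^\bu(Y_\sigma,\chi)$. The class $\theta$ is represented by the cocycle $\sum N_ie_i$.

\begin{prop}\label{local}
Let $\sigma$ be a face and $k\in\ul\sigma$. Let $K_k(\sigma)\subset K(\sigma)$ be the subcomplex of terms with $k\notin J$.
\begin{enumerate}
\item The sequence $0\to\Rr^{b-1}(\sigma)\xrightarrow{\beta}H^b(Y_\sigma,\chi)\xrightarrow{\alpha}\Rr^b(\sigma)\to0$ is exact.
\item We have $\gr^W\Rr^\bu(\sigma)=H(K_k(\sigma))$. The complex $K_k(\sigma)$ has a finite filtration whose graded pieces have cohomology $\gr^WH^{\bu-m}(Y_\sigma^\circ)(-m)$ with $0\leq m\leq\dim\sigma$. For a vertex, $\gr^W\Rr^\bu(i)=\gr^WH^\bu(Y_i^\circ)$.
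\item The weights of $\Rr^p(\sigma)$ lie in $[p,2p]$, and the maps $\Rr^p\to\gr^W_{2p}\Rr^p$ form a homomorphism of sheaves of algebras. If $\Delta_X$ is simplicial, its target is $\Lambda^\bu$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $H=H^\bu(Y_\sigma,\chi)$. Since $N_k\neq0$ and $Y_\sigma\subset Y_k$, we have a decomposition of complexes $K=K_k\oplus\theta K_k$, and $\theta$ is injective on $K_k$. So multiplication by $\theta$ on $\gr^WH$ has rank $\frac12\dim H$. Its rank on $H$ is at least this, and $\theta^2=0$. Therefore $\Ker\theta=\theta H$ and $\gr^W(\theta H)=\theta\gr^WH$.

Suppose that $N\neq0$ on $\Rr^\bu(\sigma)$. As $N$ is nilpotent, there is a nonzero $v\in\Ker N\cap\im N$. Then $v=\alpha(w)$ and $\theta w=\pm\beta(v)=0$. Thus $w\in\theta H$, which gives $v=0$, a contradiction. So $N=0$ on $\Rr^\bu(\sigma)$. This proves (i) and shows that $\Rr^\bu(\sigma)=H/\theta H$.

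It follows that $\gr^W\Rr^\bu(\sigma)=H(K/\theta K)=H(K_k)$. Filter $K_k$ by the size of $J\cap\ul\sigma$. In the associated graded, the terms with a fixed $J\cap\ul\sigma$ of size $m$ form the first page of the weight spectral sequence of $Y_\sigma^\circ\subset Y_\sigma$ \cite[3.2]{del2}, shifted and twisted by $m$. This proves (ii).

The weight bounds are visible on $K$. The top weight quotient of $H^p(Y_\sigma,\chi)$ is its image in $H^0(Y_\sigma,R^pj_*\Q)$, and the map to it is multiplicative. The same holds modulo $\theta$.

Now let $\Delta_X$ be simplicial. The $e_J$ such that $k\notin J$ and $J\cup\ul\sigma$ spans a face form a basis of both $K_k^{0,\bu}$ and $\bar\Lambda^\bu(\sigma)$. The restriction map
$$K_k^{2,p-1}\to\prod_{\tau\supset\sigma}H^2(Y_\tau)\otimes\lambda^{p-1}(\tau)$$
is injective, because the coefficient of $e_J$ can be read off at $\ul\tau=J\cup\ul\sigma$. Its composite with $d$ is $(c_\tau)_\tau$. So $\gr^W_{2p}\Rr^p(\sigma)=\Ker(d|K_k^{0,p})=\Lambda^p(\sigma)$.
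\end{proof}

We use $\Lambda^p=\gr^W_{2p}\Rr^p$ as the definition when $\Delta_X$ is not simplicial. The models in Theorems~A$'$ and~B can be taken simplicial, as their proofs show. Put $A^p(\sigma)=\gr^W_{2p}H^p(Y_\sigma,\chi)$. The sequence in (i), with $b=p$, maps onto an exact sequence
\begin{equation}\label{aseq}
0\to\Lambda^{p-1}\xrightarrow{\pm\theta}A^p\to\Lambda^p\to0.
\end{equation}
Here $A^1$ is the sheaf of affine functions of \cite{sus}. In the regular case $\Lambda^\bu$ is generated by $\Lambda^1$, so $A^\bu$ is generated by $A^1$, as in \cite{sus}.

\section{Cohomology of $\Lambda^p$}\label{s:coh}

\subsection{Proof of Theorem~A}

Apply $\gr^W_{2p}$ to \eqref{cover} for $M=\psi$. By Proposition~\ref{local}(iii) the rows $b<p$ vanish, and the row $b=p$ is $H^\bu(\Delta_X,\Lambda^p)$. We define $\phi^{p,q}$ to be the edge map.

Here is a more explicit description. The weight bounds give
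$$L^qH^{p+q}(X_\infty)\subset W_{2p},\qquad L^{q+1}H^{p+q}(X_\infty)\subset W_{2p-2}.$$
The differentials leaving $E_r^{q,p}$, for $r\geq2$, land in weights less than $2p$. So every $v\in H^q(\Delta_X,\Lambda^p)$ lifts to a permanent cycle $\tilde v\in E_2^{q,p}$. If $x\in L^qH^{p+q}(X_\infty)$ has leading term $\tilde v$, then $\phi(v)$ is the class of $x$ in $\gr^W_{2p}$.

(i) Choose $\tilde v,x$ for $v$ and $\tilde v',x'$ for $v'$. Then $\tilde v\tilde v'$ is a permanent cycle, and it is the leading term of $xx'$. It lifts $vv'$ by Proposition~\ref{local}(iii). Hence $\phi(vv')=\phi(v)\phi(v')$. Compatibility with pull-back to models follows in the same way.

(ii) Represent $N$ by an endomorphism of a complex $M$ of injective sheaves. Then $\chi$ is represented by $M\oplus M[-1]$ with $d(x,y)=(dx,Nx-dy)$. Let $\delta$ be the differential of $C^\bu$, so that the total differential on column $a$ is $D=\delta+(-1)^ad$.

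Represent $x$ by a cocycle $x_q+x_{q+1}+\cdots$, where $x_q$ represents $\tilde v$. Then $dx_q=0$ and $\delta x_q=dz$, with $z=(-1)^qx_{q+1}$. Since $N$ vanishes on $\Rr^p$, we can write $Nx_q=dy$. The pair $(x_q,y)$ is $d$-closed and lifts $x_q$, and
$$\delta(x_q,y)-d(z,0)=(0,\ \delta y-Nz).$$
So $\delta y-Nz$ represents the coboundary of $\tilde v$ for the sequence of Proposition~\ref{local}(i), and lifts the coboundary of $v$ for \eqref{aseq}. On the other hand, $Nx-(-1)^qDy$ begins in column $q+1$, with the term $(-1)^{q+1}(\delta y-Nz)$. This proves (ii).

(iii) The edge map is bijective for $q=0$. The sequence of low degree terms is
\begin{multline}\label{five}
0\to H^1(\Lambda^p)\to\gr^W_{2p}H^{p+1}(X_\infty)\to H^0(\gr^W_{2p}\Rr^{p+1})\\
\to H^2(\Lambda^p)\to\gr^W_{2p}H^{p+2}(X_\infty).
\end{multline}
For $p=1$ its third term embeds in $\bigoplus_i\gr^W_2H^2(Y_i^\circ)$. The $i$-th summand is $H^2(Y_i)$ modulo the classes of strata, and the class of $\omega$ maps to $(\omega|_{Y_i})_i$. This proves (iii). \qed

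\subsection{The defect sheaves}

From now on $f$ is projective. Put $\Ff^{p,r}=h_p(\Rr^{p+r})$. As $\Lambda^p$ has type $(p,p)$, we have $\Ff^{p,0}=\Lambda^p$. Applying $h_p$ to \eqref{cover} gives a first quadrant spectral sequence
\begin{equation}\label{defect}
H^a(\Delta_X,\Ff^{p,r})\Longrightarrow\Hdg^{p,a+r}
\end{equation}
with edge map $\phi$. Proposition~\ref{local}(ii) and the exactness of $h_p$ give the following.

\begin{lemma}\label{support}
If $\Ff^{p,r}(\sigma)\neq0$, then $h_k^{k+r}(Y_\sigma^\circ)\neq0$ for some $k$ with $0\leq p-k\leq\dim\sigma$. \qed
\end{lemma}

\begin{rem}\label{hodge}
Let $X'$ be a model of a constant family $V\times S$. A class in $L^p$ vanishes off the strata with $\dim\sigma\geq p$, since there the double complex has no columns $a\geq p$. Nearby cycles commute with proper direct image, so the class vanishes off a closed subset of $V$ of codimension at least $p$. Thus the image of $\phi^{p,p}$ consists of algebraic classes.
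\end{rem}

\section{Saturated models}\label{s:sat}

\subsection{Towers}

\begin{defn}
A smooth variety $U$ is \emph{plain} if it is affine and $h^2_1(U)=0$. It is \emph{pure} if $h^b_p(U)=0$ whenever $b>p$. A model is \emph{saturated} if its open strata are plain. A \emph{tower} is a composite of $\Gm$-torsors and Zariski locally trivial bundles of affine spaces.
\end{defn}

Let $\bar U$ be a smooth projective compactification. The condition $h^2_1(U)=0$ says that the boundary divisors span $\NS(\bar U)_\Q$. Equivalently, all line bundles on $U$ have trivial rational first Chern class. So affine open subsets of plain varieties are plain.

\begin{lemma}\label{plain}
\begin{enumerate}
\item If $U$ is plain, $r\geq1$ and $h_k^{k+r}(U)\neq0$, then $k\geq2$ and $k+r\leq\dim U$. In particular, plain varieties of dimension at most $2$ are pure.
\item A tower over a plain variety is plain, and a tower over a pure variety is pure.
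\end{enumerate}
\end{lemma}

\begin{proof}
(i) The weights of $H^{k+r}(U)$ are at least $k+r$, so $k\geq r$. The case $k=r=1$ is excluded. An affine variety has no cohomology above its dimension.

(ii) Towers are affine morphisms, and bundles of affine spaces do not change cohomology. For a $\Gm$-torsor $T\to U$ use the Gysin sequence $h^b_p(U)\to h^b_p(T)\to h^{b-1}_{p-1}(U)$, noting that $h^1_0(U)=0$.
\end{proof}

\subsection{Cutting the strata}

By a \emph{partition} of $Y$ we mean a decomposition into finitely many irreducible locally closed \emph{pieces} $P$, such that $\bar P$ is smooth, $\bar P$ is a union of pieces, and $\bar P\wo P$ is a divisor in $\bar P$ (possibly empty). The open strata form a partition.

Let $Q$ be the closure of a piece, and let $Z\subset Q$ be a general member of a base point free linear system. To \emph{cut} $Q$ along $Z$ is to replace every piece $P\subset Q$ by $P\wo Z$ and the components of $P\cap Z$. By Bertini's theorem the result is a partition.

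A model $X'$ is \emph{adapted} to a partition if
\begin{itemize}
\item the ideal of each $\bar P$ pulls back to a monomial ideal, that is, one locally generated by monomials in equations of the components of $Y'$;
\item each open stratum of $Y'$ is a tower over a piece.
\end{itemize}
Thus $X$ is adapted to its own partition into open strata.

We use toroidal modifications \cite[Chapter~II]{kkms}. Each open stratum of such a modification is a torsor under a split torus over an old open stratum, so adaptedness is preserved. A monomial ideal becomes invertible on a toroidal model that is an isomorphism off its zero set.

\begin{lemma}\label{cut}
Let $\pi:X'\to X$ be adapted to a partition, and cut $Q$ along a general $Z$. There is a model $X''\to X'$ adapted to the new partition, which is an isomorphism off $\pi^{-1}(Q)$.
\end{lemma}

\begin{proof}
After a toroidal modification, the ideal of $Q$ pulls back to the ideal of a divisor $\sum g_jY'_j$. By Bertini's theorem, the pull-back of $Z$ to each stratum inside this divisor is a smooth divisor. So near its zero set the pull-back $\Ii$ of the ideal of $Z$ has the form
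$$\Ii=\bigl(h,\ \textstyle\prod y_j^{g_j}\bigr).$$
Here the $y_j$ are equations of the components of $Y'$ through the point, and together with $h$ they are part of a coordinate system.

Choose $j$ with $g_j>0$, and blow up the smooth centre $V(\Ii)\cap Y_j'=\{h=y_j=0\}$. The central fibre keeps snc support. If $E$ is the exceptional divisor, then $\Ii$ pulls back to $\Oo(-E)\,\Ii_1$. The ideal $\Ii_1$ is trivial along the strict transform of $Y'_j$. In the other chart it equals $(h/y_j,\ y_j^{-1}\prod y_l^{g_l})$, and $y_j$ is an equation of $E$. So $\Ii_1$ has the same form as $\Ii$, with $g_jY'_j$ replaced by $(g_j-1)E$. We treat $E$ as one component even if it is disconnected, and repeat. After at most $\sum g_j$ steps the residual ideal is trivial, and the ideal of $Z$ has become monomial. The ideal of $\bar P\cap Z$ is then a sum of two monomial ideals.

Consider the effect of one step on an open stratum $T$. Nothing changes unless $T\subset Y'_j$. In that case put $T_0=T\cap V(\Ii)$. Then $T$ is replaced by $T\wo T_0$, a copy of $T_0$, and an $\A^1$-bundle over $T_0$. The set $V(\Ii_1)$ misses the first two, and meets the third in a section or not at all. The complement of a section in an $\A^1$-bundle is a $\Gm$-torsor.

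By induction, each final open stratum over an initial $T\subset\pi^{-1}(Q)$ is either $T\wo\pi^{-1}(Z)$ or a tower over a component of $T\cap\pi^{-1}(Z)$. By base change, these are towers over the new pieces.
\end{proof}

\begin{prop}\label{saturated}
Every projective degeneration has a saturated model with simplicial dual complex.
\end{prop}

\begin{proof}
Start with the partition into open strata. Given a piece $P$ of positive dimension, cut $\bar P$ successively along general very ample divisors whose classes span $\NS(\bar P)_\Q$. The part of $P$ that remains is plain. The other new pieces have smaller dimension, and no other piece of dimension at least $\dim P$ is changed. Treating the pieces in order of decreasing dimension, we reach a partition into plain pieces in finitely many steps.

Lemma~\ref{cut} gives an adapted model, which is saturated by Lemma~\ref{plain}(ii). Barycentric subdivision is a toroidal modification and makes the dual complex simplicial.
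\end{proof}

\subsection{Proof of Theorem~A$'$}

Take a saturated model, and suppose that $H^a(\Ff^{p,r})\neq0$ with $r\geq1$. Then $\Ff^{p,r}(\sigma)\neq0$ for a face of dimension $a$. By Lemmas~\ref{support} and~\ref{plain}(i) there is $k$ with
$$2\leq k\leq p\leq k+a,\qquad k+r\leq n-a.$$
Hence $2\leq p\leq n-1$ and $1\leq a+r\leq n-2$. In \eqref{defect}, the edge map $\phi^{p,q}$ is surjective if the terms with $r\geq1$ and $a+r=q$ vanish. It is injective if those with $r\geq1$ and $a+r=q-1$ vanish. Both assertions follow. For the last one, apply them to the given model. \qed

\begin{exa}\label{counter}
Take a saturated degeneration of surfaces with simplicial dual complex. Its relatively ample classes are combinatorial. The existence of a combinatorial ample class $\omega$ survives the blow-up $\pi$ of a point of $Y$. Indeed, take $m\pi^*\omega-[E]$ with $m\gg0$. The exceptional curves on the old components are strata, and $E\cong\mathbb P^2$ contains a line that is a stratum.

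Blow up a point of some $Y_i^\circ$, and then a point of the new double curve. This attaches a triangle to the dual complex. The open stratum of each of its edges is $\A^1$. By Lemma~\ref{support}, $\Lambda^2$ vanishes on these edges, while it is $\Q$ on the triangle. So the triangle contributes a direct summand $\Q$ to $H^2(\Lambda^2)$. After doing this twice,
$$\dim H^2(\Lambda^2)\geq2,\qquad\dim H^4(X_\infty)=\dim H^0(\Lambda^0)=1.$$
Both the injectivity and the equality of dimensions in \cite[Theorem~A$'$]{sus} therefore fail.

The step at fault is the exactness lemma of \cite[Section~4.1]{sus}. For a surface $V$ with a disconnected snc curve $D$, the complex $H^0(D^{(2)})\to H^2(D^{(1)})\to H^4(V)$ is not exact in the middle. Here $D^{(1)}$ is the normalization and $D^{(2)}$ the set of nodes.
\end{exa}

\section{Sheaves $\Lambda^p$ on degenerations of threefolds}\label{s:three}

\subsection{Surfaces carrying algebraic equivalences}

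We use a theorem of Asok and Fasel \cite{af}: rank two vector bundles on a smooth complex affine threefold are determined by their Chern classes in $\CH^1$ and $\CH^2$. The following consequence is standard.

\begin{lemma}\label{ci}
Let $C$ be a smooth closed curve in a smooth affine threefold $U$, with $m[C]=0$ in $\CH^2(U)$ for some $m>0$. Then $C$ is the set of common zeros of two functions.
\end{lemma}

\begin{proof}
Let $\Ii$ be the ideal of $C$. As $C$ is an affine curve, $\Ii/\Ii^2$ surjects onto $(\det\Ii/\Ii^2)^{-1}$. The kernel defines the Ferrand double of $C$ \cite{szp}. It is a local complete intersection whose conormal bundle has trivial determinant, and is therefore trivial. Lift a basis to functions $v_1,v_2$. Near $C$ the ideal $(v_1,v_2^m)$ defines a scheme supported on $C$, with trivial normal bundle and class $2m[C]=0$. By Serre's construction it is the zero scheme of a section of a rank two bundle with $c_1=c_2=0$. This bundle is trivial by \cite{af}.
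\end{proof}

\begin{prop}\label{surface}
Let $V$ be a smooth projective threefold and let $U=V\wo D$ be plain, where the divisor $D$ contains an ample divisor $H$. There are a closed surface $R\subset U$ and a closed curve $\Gamma\subset R$ such that
\begin{enumerate}
\item $R\wo\Gamma$ is smooth and affine;
\item every component of $\Gamma$ has class zero in the Borel--Moore homology $H_2^{BM}(R,\Q)$;
\item the kernel of $h^3_2(U)\to\Griff(V)$ maps to zero in $h^3_2(U\wo R)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{griff}, the kernel in (iii) is spanned by $1$-cycles $z_1,\dots,z_l$ on $D$ that are algebraically trivial on $V$. Put $z_0=0$. There are a smooth connected projective curve $B$, distinct points $b_0,\dots,b_l\in B$, and a class $\zeta\in\CH^2(V\times B)_\Q$ restricting to $z_j$ on $V\times b_j$. To see this, take for each $j$ a family of cycle classes over a curve joining $0$ to $z_j$. Add these families over the product of the curves, and restrict to a curve through the $l+1$ relevant points.

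\emph{Step 1: a vector bundle.} Let $G_0(D)$ be the Grothendieck group of coherent sheaves on $V$ supported on $D$. The Chern character and its localized version $G_0(D)_\Q\to\CH_\bu(D)_\Q$ are rational isomorphisms \cite[Chapter~18]{ful}. So for a sufficiently divisible $m$ there are $\xi\in K_0(V\times B)$ and $\epsilon_j\in G_0(D)$, with $\epsilon_0=0$, such that
\begin{itemize}
\item $\ch\xi=m\zeta$, and the localized Chern character of $\epsilon_j$ is $mz_j$;
\item $\epsilon_j$ maps to $\xi|_{V\times b_j}$ in $K_0(V)$.
\end{itemize}
After adding a sum of powers of the ample bundle $\Oo(H)\boxtimes\Oo(b_0)$, the class $\xi$ becomes that of a vector bundle $\Ee_0$ of rank $r\geq4$. Put $\Ee=\Ee_0\otimes\Oo_B(kb_0)$ with $k\gg0$, and $E_j=\Ee|_{V\times b_j}$. Then $[E_j]-[E_0]$ is the image of $\epsilon_j$.

Each $E_j|_U$ is stably trivial. Since $r>\dim U$, Bass's stability theorems \cite{bass} show that it is trivial, and that $GL_r(\Oo(U))\to K_1(U)$ is onto. A frame $\tau$ of $E_j|_U$ defines a lift $[E_j,\tau]\in G_0(D)$ of $[E_j]-r$. Changing the frame by a matrix changes the lift by the boundary of that matrix in the localization sequence
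$$K_1(U)\to G_0(D)\to K_0(V).$$
So every lift comes from a frame. Fix $\tau_0$, and choose the $\tau_j$ with $[E_j,\tau_j]=[E_0,\tau_0]+\epsilon_j$. The relative first Chern classes of these framed bundles agree. Comparing the second Chern characters gives
\begin{equation}\label{c2}
c_2(E_j,\tau_j)-c_2(E_0,\tau_0)=-m[z_j]\quad\text{in } H^4(V,U)=H_2(D).
\end{equation}

On $U\times B$ let $\eta=[U\times b_0]$. In the rational Chow ring we have $\eta^2=\eta\zeta=0$, and $H$ is trivial on $U$. So there $\ch\Ee=r+k'\eta+m\zeta$ for some $k'$. It follows that
\begin{equation}\label{c3}
c_1(\Ee)=k'\eta,\qquad c_3(\Ee)=0\qquad\text{in }\CH^\bu(U\times B)_\Q.
\end{equation}

\emph{Step 2: degeneracy loci.} Put $B^\circ=B\wo\{b_0,\dots,b_l\}$. Consider tuples $s=(s_1,\dots,s_{r-1})$ of sections of $\Ee$ over $U\times B$ that restrict on each $U\times b_j$ to the first $r-1$ vectors of $\tau_j$. As $U$ is affine and $k\gg0$, there is a finite-dimensional affine space $\mathcal S$ of such tuples realizing arbitrary $1$-jets at any four distinct points of $U\times B^\circ$.

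Take $s\in\mathcal S$ general. Let $\Sigma\subset U\times B$ be the locus where $s_1,\dots,s_{r-1}$ are dependent, and $\tilde C\subset\Sigma$ the locus where $s_1,\dots,s_{r-2}$ are dependent. Put
$$\Sigma_2=\{(u,b,b'):b\neq b',\ (u,b)\in\Sigma,\ (u,b')\in\Sigma\}.$$
The projection $\nu:\Sigma\to U$ is proper and $\Sigma\subset U\times B^\circ$, so $\nu$ is finite.

The conditions defining $\Sigma$, $\tilde C$ and $\Sigma_2$ have codimensions $2$, $3$ and $4$. A further drop of rank has codimension at least $6$ and does not occur. By generic smoothness, $\Sigma$ is a smooth surface, and $\tilde C$ and $\Sigma_2$ are smooth curves. Tangency to the $B$-direction imposes two further conditions on the $1$-jet at a point of $\Sigma$, and three at a point of $\tilde C$. Two points of $\tilde C$ over one point of $U$ impose six conditions on the five-dimensional space of triples $(u,b,b')$. Hence $\nu$ is birational onto its image, is an immersion outside a finite set, and embeds $\tilde C$.

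The three loci are irreducible. Let $\mathcal Z\to\mathcal S$ be the universal family of one of them. Consider the open part of $\mathcal Z\times_{\mathcal S}\mathcal Z$ where the two images in $U$ differ. It is a locally trivial fibration over an irreducible space of configurations of at most four points. Its fibres are products of determinantal varieties and an affine space, so it is irreducible. If the general fibre of $\mathcal Z$ were reducible, pairs in the same component and pairs in different components would give two components of $\mathcal Z\times_{\mathcal S}\mathcal Z$. Both would meet this open part, since the fibre has positive dimension and is quasi-finite over $U$. This is impossible.

Put $R_0=\nu(\Sigma)$ and $C=\nu(\tilde C)$, and let $\Gamma_0$ be the closure of the image of $\Sigma_2$ in $U$. All three are irreducible. The normalization of $R_0$ is the smooth surface $\Sigma$. Since $R_0$ is a hypersurface, its non-normal locus has pure dimension one. So the singular locus of $R_0$ is $\Gamma_0$.

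\emph{Step 3: the cycles $z_j$ die.} Put $U_0=U\wo R_0$. The sections $s_1,\dots,s_{r-1}$ are independent over $U_0\times B$, so they define a relative Chern class
$$c_2(\Ee,s)\in H^4(V\times B,\,U_0\times B).$$
Its restriction to $H^4(V,U_0)$ at $b\in B$ does not depend on $b$. At $b_j$ it is the image of $c_2(E_j,\tau_j)$. By \eqref{c2}, each $z_j$ vanishes in $H^4(V,U_0)$. By Lemma~\ref{griff}, (iii) holds for every surface $R\supset R_0$.

\emph{Step 4: the double curve.} On $\Sigma$ the map $s:\Oo^{r-1}\to\Ee$ has a line bundle $\kappa$ as kernel and a rank two bundle $\mathcal Q$ as cokernel. The last coordinate is a section of $\kappa^{-1}$ with zero divisor $\tilde C$. The normal bundle of $\Sigma$ is $\kappa^{-1}\otimes\mathcal Q$, whose first Chern class is $c_1(\Ee)+[\tilde C]$.

Line bundles pulled back from $U$ or $B$ have class zero in $H^2(\Sigma)$, because $U$ is plain and $\Sigma$ maps to $B^\circ$. By \eqref{c3} and adjunction, $K_\Sigma=[\tilde C]$ in $H^2(\Sigma)$. The conductor divisor of $\nu$ has class $\nu^*(K_U+R_0)-K_\Sigma=-[\tilde C]$. Its direct image is a positive multiple of $\Gamma_0$. Thus $[\Gamma_0]$ is a rational multiple of $[C]$ in $H_2^{BM}(R_0)$.

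\emph{Step 5: a second surface.} The class of $\tilde C$ in $\CH^3(U\times B)$ is $c_3(\Ee)$ \cite[14.4]{ful}. By \eqref{c3}, the class of $C$ in $\CH^2(U)$ is torsion. Lemma~\ref{ci} gives functions with $C=\{u_1=u_2=0\}$ as a set. Let
$$R_1=\{u_1+gu_2=0\},\qquad R=R_0\cup R_1,$$
where $g$ is a general affine function for a closed embedding $U\subset\A^e$. We have $R_1\cap\{u_2=0\}=C$. On $\{u_2\neq0\}$ the surface $R_1$ is a general hyperplane section for the embedding given by $u_1/u_2$ and the coordinates. By Bertini's theorems, $R_1\wo C$ is smooth, and $R_0\cap R_1=C\cup\Gamma_1$, where $\Gamma_1$ is an irreducible curve or empty.

The divisor of $u_2$ on $R_1$ is a positive multiple of $C$. So $[C]=0$ in $H_2^{BM}(R)$, and $[\Gamma_0]=0$ by Step~4. The divisor of $u_1+gu_2$ on $R_0$ then gives $[\Gamma_1]=0$.

The surface $R$ is smooth off $C\cup\Gamma_0\cup\Gamma_1$. Let $g'$ be a general polynomial of large degree vanishing on this curve, and put $\Gamma=R\cap\{g'=0\}$. Then (i) holds. By Bertini's theorem, the divisor of $g'$ on each component of $R$ has just one component other than $C$, $\Gamma_0$ and $\Gamma_1$. Its class therefore vanishes too, which proves (ii).
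\end{proof}

\begin{lemma}\label{residue}
In Proposition~\ref{surface}, the residue map $h^3_2(U\wo R)\to h^2_1(R\wo\Gamma)$ is surjective. Its kernel maps isomorphically onto the image of $h^3_2(U)$ in $\Griff(V)$.
\end{lemma}

\begin{proof}
Consider the exact sequence
$$H_2^{BM}(\Gamma)\to H_2^{BM}(R)\to H_2^{BM}(R\wo\Gamma)\to H_1^{BM}(\Gamma).$$
The first map is zero, and the last term has weights at least $-1$. So the middle map is bijective on $\gr^W_{-2}$. As $H^4(U)=0$, the sequence of the pair $(U,U\wo R)$ becomes
$$h^3_2(U)\to h^3_2(U\wo R)\to h^2_1(R\wo\Gamma)\to0.$$
By Proposition~\ref{surface}(iii), the image of the first map injects into $\Griff(V)$.
\end{proof}

\subsection{Proof of Theorem~B}

(i) For each $i$ choose an open set $U_i\subset Y_i^\circ$ satisfying the hypotheses of Proposition~\ref{surface}. Let $G$ be the image of $\bigoplus_ih^3_2(U_i)$ in $\Griff(Y)$. By Lemma~\ref{griff}, it contains the given finite set if the $U_i$ are small enough. Choose $\Gamma_i\subset R_i\subset U_i$ as in the proposition.

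\emph{First modification.} We treat the original components $Y_i$ one after another, keeping the notation for strict transforms. Apply embedded resolution inside $Y_i$, with smooth connected centres that avoid $U_i\wo\Gamma_i$ and have normal crossings with the current boundary. We arrange that the complement of $U_i\wo\Gamma_i$ is a divisor, whose union with the closure of $R_i\wo\Gamma_i$ is snc. Blow up the same centres in the total space. Next blow up the components of this snc divisor that are not yet strata, leaving the closures of the components $P$ of $R_i\wo\Gamma_i$ for last.

All these centres lie in $Y_i$. So they do not meet any open stratum whose face does not contain $i$. When every $i$ has been treated, we have a model $X_1$ with the following \emph{special} faces:
\begin{itemize}
\item the original vertices $i$, with open strata $U_i\wo R_i$;
\item for each component $P$ of $R_i\wo\Gamma_i$, a vertex $v_P$ whose open stratum is an $\A^1$-bundle over $P$;
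\item the unique edge $\varepsilon_P$ joining $i$ to $v_P$, with open stratum $P$.
\end{itemize}
Every other component $E$ maps to the centre $T$ of the blow-up that created it, and $\dim T\leq2$. Over the complement of a divisor in $T$, its open stratum is a projective bundle minus one or more independent hyperplane subbundles. So it is a tower over that open subset of $T$.

\emph{Second modification.} Start from the partition of the central fibre of $X_1$ into open strata. For each non-special component $E$ with $\dim T>0$, cut $E$ along the pull-backs of general very ample divisors spanning $\NS(T)_\Q$. By Lemma~\ref{plain}, all non-special pieces of dimension three are now pure. Then make the non-special pieces of dimension at most two plain, and hence pure, as in Proposition~\ref{saturated}.

No special piece meets the closure of a non-special one. So Lemma~\ref{cut} gives a model $X'\to X_1$ with the same special open strata, all of whose other open strata are pure. To make $\Delta_{X'}$ simplicial, perform the star subdivisions of the barycentric subdivision, omitting those at the edges $\varepsilon_P$. This preserves both properties.

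\emph{The defect sheaves.} By Lemma~\ref{support}, the sheaves $\Ff^{p,r}$ on $\Delta_{X'}$ with $r\geq1$ vanish on the non-special faces. The threefolds $U_i\wo R_i$ are plain, and the surfaces $P$ are affine. So only $\Ff^{1,1}$ and $\Ff^{2,1}$ can be nonzero.

On $\varepsilon_P$ use the complex $K_i(\varepsilon_P)$. Its subcomplex of terms with $v_P\notin J$ computes $\gr^WH^\bu(P)$, and the quotient computes $\gr^WH^{\bu-1}(P)(-1)$. The connecting map is multiplication by $c_1(\Oo_{U_i}(R_i))|_P$, which vanishes because $U_i$ is plain. The stalks are therefore
$$\begin{array}{c|ccc}
 & i & \varepsilon_P & v_P\\ \hline
\Ff^{1,1} & 0 & h^2_1(P) & h^2_1(P)\\
\Ff^{2,1} & h^3_2(U_i\wo R_i) & h^2_1(P) & 0
\end{array}$$

In the first row, the map from $v_P$ to $\varepsilon_P$ restricts classes pulled back from $P$ to a section of the projective bundle. It is the identity, so $\Ff^{1,1}$ is acyclic. In the second row, the map from $i$ to $\varepsilon_P$ is induced by projection onto the terms with $v_P\in J$, which is the residue along $P$. By Lemma~\ref{residue}, $H^0(\Ff^{2,1})=G$ and the higher cohomology of $\Ff^{2,1}$ vanishes.

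Thus, in all the spectral sequences \eqref{defect}, the only term off the bottom row is $G$, at $p=2$, $a=0$, $r=1$. This proves (i).

(ii) If $\Griff(Y)=0$, the same holds on every model, and (i) gives a complete model dominating it.

Conversely, if $\Griff(Y)\neq0$, take $X'$ as in (i) with $G\neq0$, and let $X''$ dominate $X'$. The pull-back
$$G=H^0(\Delta_{X'},\Ff^{2,1})\to H^0(\Delta_{X''},\Ff^{2,1})$$
is injective. Indeed, at the strict transform of $Y_i$ it is restriction to a smaller open subset, which does not change the class in $\Griff(Y_i)$. The Hodge class part of \eqref{five} now gives, on $X''$,
\begin{equation}\label{bound}
\dim\bigl(\Hdg^{2,1}/\im\phi^{2,1}\bigr)+\dim\Ker\phi^{2,2}\ \geq\ \dim G>0.
\end{equation}
So no model dominating $X'$ is complete. \qed

\begin{rem}
For a very general quintic threefold $V$, the space $\Griff(V)$ has infinite dimension \cite{cle}. By \eqref{bound}, $\dim\Ker\phi^{2,2}$ tends to infinity along the models of $V\times S$. So the exception in Theorem~A$'$(i) cannot be removed for $n=3$.
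\end{rem}

\subsection{Calabi--Yau threefolds}

\begin{proof}[Proof of Corollary~C]
We first recall why every $Y_i$ is uniruled. This can be checked after semistable reduction, since each $Y_i$ is dominated by a component of the new central fibre. By \cite{fno}, the minimal model program then ends with a dlt model whose log canonical divisor is trivial over the base. The components contracted on the way are uniruled.

The dual complex of the minimal model is the essential skeleton, and it has dimension three because $N^3\neq0$ \cite{nx}. So the central fibre is reducible. By adjunction, each of its components $Z$ satisfies $K_Z+B_Z\equiv0$ with $B_Z$ effective and nonzero. Hence $Z$ is uniruled \cite{mm}.

Thus $\Griff(Y)=0$, and by Theorem~B every model is dominated by a complete one. It remains to see that each $\gr^W_{2p}H^k(X_\infty)$ has type $(p,p)$. For $k\neq3$ this follows from $h^{1,0}=h^{2,0}=0$. For $k=3$, the piece $\gr_6^W$ is nonzero and has type $(3,3)$. Since $\dim F^3=1$, no other type $(3,j)$ or $(j,3)$ occurs. So $\gr_4^W$ has type $(2,2)$. The maps $N$ and $N^3$ identify $\gr^W_4$ and $\gr^W_6$ with twists of $\gr^W_2$ and $\gr^W_0$. Theorem~A gives the compatibility with products and monodromy.
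\end{proof}

\end{document}
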